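\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zm}{\mathbb{Z}/m\mathbb{Z}}
\newcommand{\zq}{\mathbb{Z}/q\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Largest $(k,l)$-free subsets of finite groups of type $(k+l,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balasubramanian, Prakash and Ramana classified the largest sum-free subsets of a finite abelian group whose order has only prime factors congruent to $1$ modulo $3$. We extend their theorem in two directions at once: the group may be non-abelian, and $x+y=z$ may be replaced by $x_1\cdots x_k=y_1\cdots y_l$ for any $k>l\ge1$, the modulus $3$ becoming $k+l$. We also prove a stability theorem, whose constant is optimal for abelian groups. As a consequence, the largest $(k,l)$-sum-free sets are determined in every finite abelian group of order coprime to $k-l$. An example shows that this description fails without coprimality.
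\end{abstract}

\maketitle

\section{Introduction}

Fix integers $k>l\ge 1$ and put $s=k+l$. A subset $A$ of a finite group $G$ is \emph{$(k,l)$-free}, or just \emph{free}, if $A^k\cap A^l=\emptyset$, where $A^t$ is the set of products of $t$ elements of $A$. For $(k,l)=(2,1)$ these are the sum-free, or product-free, sets. Let $n$ be the order of $G$ and $c(G)$ the largest size of a free set.

We say that $G\ne1$ is \emph{of type $(s,1)$} if each prime factor of $n$ is $1$ modulo $s$. The abelian groups of type $(3,1)$ are those of type III. For them Green and Ruzsa \cite{GR} found $c(G)$, the other abelian groups having been treated by Diananda and Yap \cite{DY}. Balasubramanian, Prakash and Ramana \cite{BPR} then listed the sum-free sets of size $c(G)$ and showed that the list is stable.

For general $(k,l)$, Bier and Chin \cite{BC} found $c(G)$ for groups of prime order, and Plagne \cite{P} described the extremal sets. Hamidoune and Plagne \cite{HP} studied abelian groups of order coprime to $k-l$. There type $(s,1)$ is the difficult case, because the extremal density is below $1/s$. Sum-free sets smaller than the maximum have recently been studied in $\mathbb F_p^r$ for $p\equiv 2\pmod 3$; see \cite{RZ}.

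Here we treat all pairs $(k,l)$ and all groups of type $(s,1)$, abelian or not. Such a group has odd order, so it is solvable \cite{FT}. Let $m>1$ be the exponent of $G/[G,G]$, and write
\[ m=sj+1,\qquad \mu=j/m. \]
Given a surjective homomorphism $\pi:G\to\zm$, let $[a,b]_\pi$ be the inverse image of $\{a,a+1,\dots,b\}$. A \emph{two-sided coset over $a$} is a set $W=bK=Kb$, where $\pi(b)=a$ and $K$ is a subgroup of $\ker\pi$.

\begin{thm}\label{clas}
Let $G$ be a finite group of type $(s,1)$. Then $c(G)=\mu n$, and the free sets of this size are exactly the following, where $\pi$ runs over the surjective homomorphisms $G\to\zm$.
\begin{enumerate}
\item[(i)] $[a,a+j-1]_\pi$, where $(k-l)a-l(j-1)$ is congruent modulo $m$ to one of $1,\dots,s$.
\item[(ii)] If $l=1$: the sets $W\cup\big([a+1,a+j]_\pi\setminus W^k\big)$, where $(k-1)a\equiv j\pmod m$ and $W$ is a two-sided coset over $a$.
\item[(iii)] If $(k,l)=(2,1)$: the sets $W\cup W^{-1}\cup\big([j+1,2j]_\pi\setminus(W^2\cup W^{-2})\big)$, where $W$ is a two-sided coset over $j$.
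\end{enumerate}
\end{thm}

The case of abelian $G$ and $(k,l)=(2,1)$ is \cite[Theorem 1.1]{BPR}. For abelian $G$ the value of $c(G)$ is the one predicted by Hamidoune and Plagne; see the last section of \cite{BPR}. We deduce Theorem \ref{clas} from the following stability theorem.

\begin{thm}\label{large}
Let $G$ be a finite group of type $(s,1)$ and let $A\subset G$ be free, with
\[ |A|=(\mu-\epsilon)n,\qquad \epsilon<\min\Big(\frac1{6m},\frac{\mu}{100}\Big). \]
Then $\epsilon\ge0$, and there is a set $L$ of the form {\rm(i)}, {\rm(ii)} or {\rm(iii)} such that
\begin{enumerate}
\item[(a)] $A\subset L$, if $l\ge2$;
\item[(b)] $|A\setminus L|\le 2\epsilon n$, if $l=1$;
\item[(c)] $|A\setminus L|\le \epsilon n/(k-1)$, if $l=1$ and $G$ is abelian.
\end{enumerate}
For every $k$ and $m$, the factor $1/(k-1)$ in {\rm(c)} is best possible.
\end{thm}

For sum-free sets in abelian groups, \cite[Theorem 1.2]{BPR} gives $|A\setminus L|\le4\epsilon n$ when $\epsilon<\min(1/(6m),10^{-23})$. Theorem \ref{large} lowers $4$ to $1$ and raises $10^{-23}$ to at least $1/350$. (In the unproved remark after that theorem, the inequality $|A\setminus L|\le\epsilon n$ should accordingly be strict.)

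For the remaining abelian groups of order coprime to $k-l$, the answer is essentially contained in \cite{HP}. We include a short proof and so obtain a complete statement.

\begin{cor}\label{all}
Let $G\neq 1$ be a finite abelian group of order coprime to $k-l$. Each free set of size $c(G)$ is the inverse image of an interval in a cyclic quotient of $G$, unless $l=1$, the group is of type $(s,1)$, and the set is of the form {\rm(ii)} or {\rm(iii)}.
\end{cor}

Section 7 shows that the corollary is false without coprimality.

Several ideas below are borrowed. The study of $A$ along the fibres of a character with a large Fourier coefficient comes from \cite{GR}, and the passage to the fibres that are more than half full from \cite{BPR}. The use of large degrees to discard non-linear representations is due to Gowers \cite{Go}. Section 5 applies Hamidoune's isoperimetric method, for which see \cite{HP}.

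\section{Preliminaries}

\subsection{Notation}
Auxiliary abelian groups are written additively. A subset of such a group is \emph{aperiodic} if its stabiliser is trivial. A \emph{solution in $Y$} is a tuple $(x_1,\dots,x_s)\in Y^s$ with
\[ x_1+\dots+x_k=x_{k+1}+\dots+x_s . \]
Its first $k$ places are called positive and the others negative. The symbol $\E$ denotes an average, and $x_+=\max(x,0)$.

Put $\nu(d)=(d-1)/s$. If $d$ divides $q$, then
\begin{equation}\label{nu}
\nu(d)\,q/d\le\nu(q),\quad\text{with equality only for } d=q.
\end{equation}
Note also that $\mu\ge1/(s+1)$.

\subsection{Consequences of Kneser's theorem}
Let $B_1,\dots,B_t$ be non-empty subsets of a finite abelian group $Q$, and let $K$ be the stabiliser of their sum. Kneser's theorem \cite{Kn} says that
\[ |B_1+\dots+B_t|\ge\sum_i|B_i+K|-(t-1)|K|. \]
Suppose that the sum is not $Q$. Then $d=[Q:K]>1$, and the numbers $b_i$ of $K$-cosets meeting $B_i$ satisfy
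\begin{equation}\label{kn}
\sum_i(b_i-1)\le d-2 .
\end{equation}

\begin{lem}\label{kneser}
Let $Q$ be abelian, of type $(s,1)$ and order $q$.
\begin{enumerate}
\item[(a)] A sum of $s$ sets, each of size at least $q/s$, equals $Q$. In particular a free set has at most $\nu(q)$ elements.
\item[(b)] If $|B_i|\ge\nu(q)$ for all $i$ and $B_1+\dots+B_s\ne Q$, then this sum is aperiodic and $\sum(|B_i|-1)\le q-2$.
\item[(c)] If a sum of $t\ge s/2$ sets, each equal to $\pm Y$, is not $Q$, then $|Y|\le2\nu(q)$.
\item[(d)] If $s=3$, $|E|>\nu(q)/2$ and $E+Y-E\ne Q$, then $|Y|\le2\nu(q)$.
\end{enumerate}
\end{lem}

\begin{proof}
The right side of \eqref{kn} is $s\nu(d)-1$, so when there are $s$ summands the $b_i$ cannot all exceed $\nu(d)$. This gives (a) and, with \eqref{nu}, also (b).

In (c) and (d), let $y$ be the number of cosets meeting $Y$. By \eqref{nu} it is enough to show $y\le2\nu(d)$. In (c) this follows from $t(y-1)<s\nu(d)$. In (d) the number $\nu(d)$ is even, so $E$ meets at least $\nu(d)/2+1$ cosets, and \eqref{kn} gives $\nu(d)+y-1\le3\nu(d)-1$.
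\end{proof}

\begin{lem}\label{nested}
Let $Q$ be as in Lemma \ref{kneser} and let $\emptyset\ne X\subset Y\subset Q$. If no solution in $Y$ has a coordinate in $X$, then $|X|+|Y|\le2\nu(q)$.
\end{lem}

\begin{proof}
The set $X+(k-1)Y-lY$ misses $0$. Let its stabiliser $K$ have index $d$, and let the images $\bar X,\bar Y$ in $Q/K$ have $x$ and $y$ elements. By \eqref{nu} we may assume $x+y>2\nu(d)$, so that $y>\nu(d)$. The inequality \eqref{kn} reads
\[ x+y\le s\nu(d)+s-1-(s-2)y, \]
and this forces $y=\nu(d)+1$ and $x=\nu(d)$.

By Lemma \ref{kneser}(a) there is a solution in $\bar Y$. We may suppose that it has a coordinate in $\bar X$. Indeed, otherwise all its coordinates are equal, and we can replace one positive and one negative coordinate by the same point of $\bar X$.

Take the part of $X$ over that coordinate and the parts of $Y$ over the others. The signed sum of these parts lies in $K$ and misses $0$. By the pigeonhole principle, any two of them have at most $|K|$ elements in total. Hence $|X|+|Y|\le(x+y-1)|K|\le2\nu(q)$.
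\end{proof}

\subsection{A consequence of Kemperman's theorem}
We need the following part of Kemperman's structure theorem \cite{Ke}; see \cite[Theorem C]{L}. Let $X,Y$ be subsets of a finite abelian group $Q$, each of size at least $2$, such that $X+Y$ is aperiodic and
\[ |X+Y|=|X|+|Y|-1\le|Q|-2 . \]
Then either $Y$ is an arithmetic progression, or there is a subgroup $K\ne0,Q$ at most one of whose cosets meets both $Y$ and its complement.

\begin{lem}\label{vosper}
Suppose that $Y\subset Q$ lies in no coset of a proper subgroup, that $Y$ is not an arithmetic progression, and that $Y-Y$ is aperiodic. Then
\[ |X\pm Y|\ge\min(|Q|-1,\,|X|+|Y|)\quad\text{whenever }|X|\ge2 . \]
\end{lem}

\begin{proof}
It suffices to treat $X+Y$. If the inequality fails, there is a subgroup $K\ne0,Q$ with $|Y+K|-|Y|<|K|$. This follows from Kneser's theorem when $X+Y$ is periodic, and from Kemperman's when it is not.

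The set $Y$ meets at least two $K$-cosets, and any two of these contain more than $|K|$ points of $Y$ between them. In particular one of them is more than half full. By the pigeonhole principle $Y-Y$ is a union of $K$-cosets, a contradiction.
\end{proof}

\subsection{Products in solvable groups}
The next lemma uses the compression of Bollob\'as and Leader \cite{BL}. For two sets, related bounds are due to Eliahou and Kervaire \cite{EK}.

\begin{lem}\label{solv}
Let $B_1,\dots,B_s$ be subsets of a finite solvable group $H$, with densities $\beta_i>0$. If $B_1\cdots B_s\ne H$, then $|H|$ has a divisor $d>1$ such that $\sum(\lceil d\beta_i\rceil-1)\le d-2$.
\end{lem}

\begin{proof}
For abelian $H$ this follows from \eqref{kn}. In general, write $H=Z\times S$ with $Z$ abelian, and use induction on $|S|$. Let $N\cong\mathbb F_p^a$ be a minimal normal subgroup of $S$. Identify $N$ with $\{0,\dots,p^a-1\}$ through base $p$ digits. In $N\times H/N$ put
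\[ B_i'=\{(u,x): u<|B_i\cap x|\}, \]
so that $|B_i'|=|B_i|$. Choose $g\notin B_1\cdots B_s$. It suffices to show that $(p^a-1,gN)\notin B_1'\cdots B_s'$.

Let $x_1\cdots x_s=gN$, with $r_i=|B_i\cap x_i|>0$ for all $i$. The product of the sets $B_i\cap x_i$ is not all of $gN$, and it is a translate of a sum of subsets of $N$ of sizes $r_i$. By \eqref{kn} there is $e\ge1$ with
\[ \sum_i\big(\lceil r_ip^{e-a}\rceil-1\big)\le p^e-2 . \]
If $u_i<r_i$, then the leading $e$ digits of $u_i$ form a number not exceeding $\lceil r_ip^{e-a}\rceil-1$. A digitwise sum modulo $p$ is at most the ordinary sum. So the leading $e$ digits of the sum of the $u_i$ in $N$ are not all $p-1$.
\end{proof}

\subsection{Sets with small powers}
A theorem of Freiman \cite{F} states that if $|B^2|<\frac32|B|$ for a finite subset $B$ of a group, then there are a subgroup $K$ and an element $b$ with $B\subset bK=Kb$ and $|K|=|B^2|$.

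\begin{lem}\label{powers}
Let $B$ be a non-empty subset of $\pi^{-1}(a)$, and suppose that $|B^k|\le|B|+\delta$.
\begin{enumerate}
\item[(a)] If $|B|>2\delta$, there is a two-sided coset $W$ over $a$ with $B\subset W$ and $W^k=B^k$.
\item[(b)] If $G$ is abelian, there is a two-sided coset $W$ over $a$ with $W^k\subset B^k$ and $|B\setminus W|\le\delta/(k-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from Freiman's theorem, since $|B^2|\le|B^k|$. For (b), let $K$ be the stabiliser of $B^k$ and let $W=bK$ with $b\in B$. Kneser's theorem gives $\delta\ge(k-1)(|BK|-|K|)\ge(k-1)|B\setminus W|$.
\end{proof}

\section{A sketch of the proof of Theorems \ref{clas} and \ref{large}}

Let $A$ be free and let $\pi:G\to\zq$ be a surjective homomorphism. Put
\[ f(x)=\frac qn\,|A\cap\pi^{-1}(x)|,\qquad Y=\{f>0\},\qquad E=\{f>1/2\}. \]
The two theorems rest on the following propositions.

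\begin{prop}\label{main}
Under the hypotheses of Theorem \ref{large} we have $\epsilon\ge0$, and there is a surjective homomorphism $\pi:G\to\zm$ for which $|E|=j$.
\end{prop}

\begin{prop}\label{cyclic}
Let $s\ge4$ and let $\zm$ be of type $(s,1)$. Every free subset of $\zm$ of size $j$ is an arithmetic progression whose difference is a unit.
\end{prop}

To prove the first, we find a linear character that correlates with $A$ and let $\pi$ be the associated map. The correlation produces a dense fibre, and a dense fibre forces $|Y|\le2\nu(q)$. Lemma \ref{nested}, applied to the level sets of $f$ at heights $u$ and $1-u$, then bounds $\sum f$ sharply. The second proposition, or the cyclic case of \cite{BPR} when $s=3$, identifies $E$. At most two further fibres can then meet $A$, and Lemma \ref{powers} describes them.

\section{Proof of Proposition \ref{main}}

Throughout this section $\alpha=|A|/n\ge0.99\mu$, and $p\ge s+1$ is the least prime factor of $n$.

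\subsection{A large linear character}

\begin{lem}\label{fourier}
There is a non-trivial linear character $\chi$ of $G$ whose mean $z$ on $A$ satisfies
\[ \re z\le-\frac{\alpha}{1-\alpha}\quad\text{if }s=3,\qquad\quad |z|\ge r_s:=0.83-\frac1s\quad\text{if }s\ge4 . \]
\end{lem}

\begin{proof}
Let $\rho$ run over the non-trivial irreducible unitary representations of $G$, of degrees $d_\rho$, and put $T=\E_{a\in A}\rho(a)$. Since $n$ is odd, $\rho$ is not equivalent to $\bar\rho$. Since $d_\rho$ divides $n$, either $d_\rho=1$ or $d_\rho\ge p$. The orthogonality relations give
\begin{equation}\label{orth}
\sum_\rho d_\rho\tr(TT^*)=\frac{1-\alpha}{\alpha},\qquad \sum_\rho d_\rho\tr(T^kT^{*l})=-1 .
\end{equation}
Write $T=P+iS$ with $P$ and $S$ Hermitian, and let $\|\cdot\|$ be the operator norm.

\smallskip
\emph{The case $s=3$.} We have $\re\tr(T^2T^*)=\tr(PTT^*)$. By \eqref{orth}, some $P$ has an eigenvalue $-u$ with $u\ge\alpha/(1-\alpha)>0.394$. Suppose that the corresponding $\rho$ is not linear. Let $v$ be a unit eigenvector and put $\phi(g)=\re\langle\rho(g)v,v\rangle$. Then $\E\phi=0$ and $\E\phi^2=1/(2d_\rho)\le1/14$. Also $\E\phi^3\ge0$, because $\phi$ is positive definite. For $w(x)=(x-\frac17)^2(1-x)$ it follows that
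\[ \E\, w(\phi)\le\frac97\cdot\frac1{14}+\frac1{49}<0.113 . \]
On $[-1,1]$ the function $w$ dominates $w(\min(x,\frac17))$, which is convex and non-negative. The mean of $\phi$ on $A$ is $-u$, so Jensen's inequality gives
\[ \E\, w(\phi)\ge\alpha(1+u)\big(u+\tfrac17\big)^2\ge0.394\big(0.394+\tfrac17\big)^2>0.113 . \]
This contradiction shows that $\rho$ is linear.

\smallskip
\emph{The case $s=4$.} Expanding, we find $\re\tr(T^3T^*)=\tr P^4-\tr S^4$. Hence $\sum d_\rho\tr S^4\ge1$. Plancherel's formula for $1_A-1_{A^{-1}}$ gives $\sum d_\rho\tr S^2\le1/(2\alpha)$. So some $\rho$ has $\|S\|^2\ge2\alpha\ge0.396$. If $\rho$ were not linear, the terms $\rho$ and $\bar\rho$ would give $\|S\|^2\le1/(20\alpha)<0.26$. Thus $\rho$ is linear, and $|z|>0.62>r_4$.

\smallskip
\emph{The case $s\ge5$.} The set $A$ also satisfies $A^{k-1}\cap A^{l-1}=\emptyset$, where $A^0=\{1\}$. So the second identity in \eqref{orth} holds for $(k-1,l-1)$ as well, and
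\[ \sum_\rho d_\rho\tr\big(T^{k-1}(TT^*-\alpha)T^{*(l-1)}\big)=-(1-\alpha). \]
Put $r=\|T\|$. Each trace here has modulus at most $r^{s-4}\max(r^2-\alpha,\alpha)\tr(TT^*)$. Hence some $\rho$ satisfies
\begin{equation}\label{cheb}
r^{s-4}\max(r^2-\alpha,\alpha)\ge\alpha .
\end{equation}
We claim that
\begin{equation}\label{num}
r_s^{\,s-2}<\frac{0.99}{s+1}\,(1+r_s^{\,s-4}).
\end{equation}
For $s=5,6,7,8,9$ the two sides are separated by $0.26$, $0.2$, $0.16$, $0.13$, $0.11$ respectively. For $s\ge10$ the left side is at most $e^{-0.96}\,0.83^{s-2}<0.99/(s+1)$.

Since $\alpha\ge0.99/(s+1)$, the inequalities \eqref{cheb} and \eqref{num} give $r\ge r_s$. If $\rho$ were not linear, \eqref{orth} would give
\[ r^2\le\frac{1-\alpha}{2p\alpha}\le\frac{s+0.01}{1.98\,p}. \]
For $p\ge2s+1$ this is less than $0.26$. For $p=s+1$ we have either $s=6$, when it is less than $0.434$, or $s\ge10$, when it is less than $0.51$. In each case it is less than $r_s^2$, so $\rho$ is linear.
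\end{proof}

\subsection{The fibre densities}
Let $q$ be the order of $\chi$. It divides $m$. Write $\chi=\exp(2\pi i\,\pi(\cdot)/q)$ with $\pi:G\to\zq$ surjective, and define $f$, $Y$ and $E$ as in Section 3.

Take a solution in $Y$. Multiply the corresponding fibres of $A$ in order, inverting those in negative places. The product lies in $\ker\pi$ and misses $1$. It is a translate of a product of subsets of $\ker\pi$ of the same sizes as the fibres. So Lemma \ref{solv} gives a divisor $d>1$ of $n$, depending on the solution, such that
\begin{equation}\label{K}
\sum_{i=1}^s\big(\lceil df(x_i)\rceil-1\big)\le d-2 .
\end{equation}
This holds for any surjection $\pi$ onto $\zq$, and it has three consequences.
\begin{enumerate}
\item[(F1)] In a solution in $Y$ we have $f(x_i)+f(x_{i'})\le1$ for $i\ne i'$. In particular, at most one coordinate lies in $E$.
\item[(F2)] The set $\{f\ge1/s\}$ is free, because $\lceil d/s\rceil-1=\nu(d)$. So it has at most $\nu(q)\le\mu q$ elements.
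\item[(F3)] In a solution in $Y$, at most two coordinates have $f>2/5$. Indeed, each such coordinate contributes at least $2(d-2)/5$ to \eqref{K}.
\end{enumerate}

Let $M=f(x_0)$ be the maximum of $f$, and put $\beta=\E(f-1/s)_+$. By (F2),
\begin{equation}\label{M}
M\ge\frac1s+\frac\beta\mu\quad\text{if }\beta>0 .
\end{equation}
Since $\chi$ has mean zero, $\alpha|z|\le\E|f-1/s|=2\beta+1/s-\alpha$. Thus
\begin{equation}\label{beta}
2\beta\ge(1+|z|)\alpha-\frac1s .
\end{equation}
The next two subsections prove that
\begin{equation}\label{supp}
|Y|\le2\nu(q).
\end{equation}

\subsection{The support when $s\ge4$}
Lemma \ref{fourier}, \eqref{M} and \eqref{beta} give
\[ M\ge\frac1s+0.495\Big(1.83-\frac1s\Big)-\frac{s+1}{2s}>\frac25 . \]
By (F3), no solution in $Y$ has three coordinates equal to $x_0$. So a signed sum of $s-3$ copies of $Y$ misses a point. For $s\ge6$, Lemma \ref{kneser}(c) now gives \eqref{supp}.

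For $s=4,5$ it suffices to show $M>1/2$. For then (F1) lets us argue in the same way with $s-2$ copies of $Y$. Put $x'=x+(k-l)x_0$, so that $(x,x_0,\dots,x_0,x')$ is a solution for every $x$.

If $s=5$, then $x$ and $x'$ are not both in $Y$, by (F3). Hence $\E\min(f,\frac15)\le\frac1{10}\le0.55\mu$, since $\mu\ge2/11$. So $\beta\ge0.44\mu$ and $M\ge0.64$.

If $s=4$ and $x,x'\in Y$, then \eqref{K} reads
\[ \lceil df(x)\rceil+\lceil df(x')\rceil\le d+2-2\lceil dM\rceil . \]
This is impossible for $d=5$. The right side is at most $3$ for $d=13$, and at most $(d+8)/5$ for $d\ge17$. So $f(x)+f(x')\le5/17$. As $1/4<5/17$, we get $\E\min(f,\frac14)\le5/34<0.736\mu$. Hence $\beta>0.254\mu$ and $M>1/2$.

\subsection{The support when $s=3$}
By (F1) we have $0\notin E+Y-E$. So Lemma \ref{kneser}(d) gives \eqref{supp} unless $|E|\le\nu(q)/2$. We assume this inequality and reach a contradiction.

The divisor $d$ in \eqref{K} is $7$ or at least $13$. Thus, whenever $x$ and $x+x_0$ both lie in $Y$,
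\begin{equation}\label{theta}
f(x)+f(x+x_0)\le\theta:=\max\Big(\frac{8-\lceil7M\rceil}{7},\ \frac{14}{13}-M\Big)\le\frac87-M .
\end{equation}
It follows that $\E\min(f,t)\le t/2$ for every $t\ge\theta$.

\smallskip
\emph{The case $m\ge13$.} Here $\mu\ge4/13$, and so $\alpha>0.304$ and $\alpha/(1-\alpha)>(1+\mu)/3$. By \eqref{M} and \eqref{beta} we have $M>1/2$, whence $\theta<0.58$. Taking $t=\max(M,\theta)$ gives $2\alpha\le\max(M,\theta)$. Therefore $M>0.6$ and $\theta<0.48$.

The set $\{f>u\}$ has density at most $\mu$ for $u\ge1/3$, and at most $\mu/2$ for $u\ge1/2$. If $M\le0.81$, we take $t=0.48$ and find
\[ \alpha\le0.24+0.02\mu+0.155\mu . \]
If $M>0.81$, then $\theta<1/3$, and $t=1/3$ gives
\[ \alpha\le\tfrac16+\tfrac16\mu+\tfrac14\mu . \]
Both bounds are less than $0.99\mu$, a contradiction.

\smallskip
\emph{The case $m=7$.} Now $q=7$, $|E|\le1$ and $F:=\sum f\ge1.98$. Put $c_x=\cos(2\pi x/7)$. Then $c_1<0.624$, and $-1.525\le c_x-c_1\le0$ for $x\ne0$. By Lemma \ref{fourier},
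\begin{align*}
0.78\le\frac{F^2}{7-F}&\le\sum_x\big(\tfrac13-f(x)\big)c_x\\
&\le c_1\big(\tfrac73-F\big)+\frac{1-c_1}3+1.525\cdot7\beta<0.346+1.525\cdot7\beta .
\end{align*}
With \eqref{M} this gives $M>0.475$. By (F2) we have $x_0\ne0$. Put $f_i=f(ix_0)$, so that
\[ F=M+f_0+f_2+(f_3+f_4)+(f_5+f_6). \]
Each of $0$ and $2x_0$ forms a solution with two copies of $x_0$.

If $M\le1/2$, then \eqref{K} for these two solutions excludes $d=7$ and gives $f_0,f_2\le\frac{14}{13}-2M$. Also $\theta=\frac{14}{13}-M>M$, so each bracket is at most $\theta$. Thus $F\le\frac{56}{13}-5M<1.94$.

If $M>1/2$, then $f_0=f_2=0$ by (F1). The numbers $f_3,\dots,f_6$ are at most $1/2$, and by (F2) at most one of them is $1/3$ or more. So
\[ F\le M+\max(\tfrac87-M,\tfrac12)+\max(\tfrac87-M,\tfrac13). \]
The right side is convex in $M$, and it is at most $11/6$ at both $M=1/2$ and $M=1$. In either case we contradict $F\ge1.98$, and \eqref{supp} is proved.

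\subsection{Pairing the level sets}
For $0<u<1/2$ put $X_u=\{f\ge1-u\}$ and $Y_u=\{f>u\}$. By (F1), no solution in $Y_u$ has a coordinate in $X_u$. So $|X_u|+|Y_u|\le2\nu(q)$, by Lemma \ref{nested} if $X_u\ne\emptyset$ and by \eqref{supp} otherwise. Therefore
\begin{equation}\label{layer}
\alpha q=\int_0^{1/2}\big(|X_u|+|Y_u|\big)\,du\le\nu(q).
\end{equation}
In particular $\epsilon\ge0$. If $q<m$, then $q\le m/(s+1)$, and \eqref{layer} gives $\epsilon\ge1/m$. So $q=m$.

By (F2) we have $|E|\le j$. If $|E|<j$, then the integrand in \eqref{layer} is at most $2j-1$ for $u\ge1/3$, and so $\epsilon\ge1/(6m)$. Hence $|E|=j$. \qed

\section{Proof of Proposition \ref{cyclic}}

For prime $m$ the proposition is the theorem of Plagne \cite{P}. So let $m$ be composite. Then $j\ge s+2$ and $j>m/(s+1)$. Thus a free set $E$ of size $j$ lies in no coset of a proper subgroup, and it suffices to show that $E$ is an arithmetic progression. Suppose that it is not.

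By Lemma \ref{kneser}(b), the set $kE-lE$ is aperiodic. Hence so is $D=E-E$, and Lemma \ref{vosper} applies to $E$. Build $kE-lE$ one summand at a time, through the partial sums
\[ D_2=D,\quad D_3=D+E,\quad\dots,\quad D_s=kE-lE . \]
Since $0\notin D_s$, the set $D_{s-1}$ is disjoint from $E$ or from $-E$. So $|D_{s-1}|\le m-j=(s-1)j+1$. By Lemma \ref{vosper} we have $|D|\ge2j$, and each step up to $D_{s-1}$ adds at least $j$ elements. Moreover $|D|$ is odd, as $D$ is symmetric and contains $0$. Consequently
\begin{equation}\label{Di}
|D_i|=ij+1\quad(2\le i\le s-1),
\end{equation}
and $D_{s-1}$ is the complement of $E$ or of $-E$.

Call a set $X$ \emph{tight} if $|X|\ge2$ and $|X+E|=|X|+j$. By \eqref{Di}, $D$ is tight. If $s=4$, then $E$ is tight too, because $|E+E|\le m-|D|=2j$.

\begin{lem}\label{two}
There is a tight set with two elements.
\end{lem}

\begin{proof}
Let $F$ be a tight set of least size. Suppose that a translate $F'$ of $F$ has two points in $D$. Then $|F'\cup D|\le|F|+2j-1\le(s-1)j$, so Lemma \ref{vosper} gives $|(F'\cup D)+E|\ge|F'\cup D|+j$. Now
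\[ |(F'\cap D)+E|+|(F'\cup D)+E|\le|F'+E|+|D+E| , \]
so $F'\cap D$ is tight. By minimality $F'\subset D$. Since $D=-D$, a translate of $-F$ with two points in $D$ also lies in $D$.

Assume that $|F|\ge3$, and let $K$ be the subgroup generated by $F-F$. Call two distinct points \emph{adjacent} if their difference is in $F-F$. Suppose that $x$ and $x+u-v$ lie in $D$, where $u\ne v$ are in $F$. Then $x+F-v$ and $x+u-F$ are contained in $D$. So we may change either of $u,v$, keeping them distinct, without leaving $D$. As $|F|\ge3$, such changes connect all ordered pairs of distinct elements of $F$. Hence every point adjacent to $x$ is in $D$. Repeating this, we see that $D$ contains every $K$-coset in which it has two adjacent points.

Split $E$ into its parts in the cosets of $K$. A part $E'$ with no adjacent points contributes $|E'|(|F|-1)$ to $|E+F|-|E|=|F|$. So there is at most one such part, and it is a single point. It follows that $D$ has adjacent points in every $K$-coset that it meets. Then $D$ is $K$-periodic, a contradiction.
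\end{proof}

Let $\{0,t\}$ be tight, and write $\partial X=|(X+t)\setminus X|$. Thus $\partial E=2$.

\smallskip
\emph{The case where $t$ generates a proper subgroup $K$.} Let $K$ have order $\kappa$ and index $d$, so that $j=\nu(d)\kappa+\nu(\kappa)$. At most two $K$-cosets are partly filled by $E$. There are exactly two, since otherwise $D$ would be $K$-periodic. Together they contain either $\kappa+\nu(\kappa)$ or $\nu(\kappa)$ points of $E$.

In the first case $E$ meets $\nu(d)+1$ cosets and has more than $\kappa/s$ points in each. Lemma \ref{kneser}(a), used in the quotient and then in $K$, gives $kE-lE=\zm$.

In the second case $E$ contains $\nu(d)$ cosets and meets $\nu(d)+2$. Apply Lemma \ref{kneser}(b) in the quotient, taking the full cosets as the first summand. Since
\[ \nu(d)-1+(s-1)(\nu(d)+1)>d-2, \]
we again get $kE-lE=\zm$. Both cases contradict freeness.

\smallskip
\emph{The case where $t$ is a unit.} First note that no dilate $uD$ by a unit equals $[-j,j]$. For otherwise a translate of $uE$ would contain $0$ and lie in $[-j,j]$. Then every $uD_i$ would be an interval, and so would $uE$, being the complement of $\pm uD_{s-1}$.

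We may take $t=1$. We have $\partial D_{s-1}=2$. If $i\le s-2$ and $\partial D_{i+1}\le2$, then $D_{i+1}\cup(D_{i+1}+1)$ has fewer than $m-1$ elements. Lemma \ref{vosper}, applied to $D_i\cup(D_i+1)$, together with \eqref{Di} then gives $\partial D_i\le\partial D_{i+1}$. So $\partial D\le2$. Since $D\ne[-j,j]$, it consists of two maximal intervals, both symmetric.

The set $E$ consists of two intervals, of sizes $a\ge b$ with $a+b=j$. Hence
\[ D=[-(a-1),a-1]\cup J\cup(-J), \]
where $J$ is an interval of size $j-1$. The two maximal intervals of $D$ must be $[-(a-1),a-1]$ and $J\cup(-J)$. The latter is centred at $m/2$ and has $2b+2$ elements, by \eqref{Di}. Thus $2b+2\ge j-1$, that is, $0\le a-b\le3$.

Now dilate $E$ by $2$. Then $D$ consists of the even integers of modulus at most $2a-2$ and the odd integers of modulus at most $2b+1$. The pair $\{2a-2,2b+1\}$ is $\{j-1,j\}$ or $\{j-2,j+1\}$. The first possibility gives $D=[-j,j]$, which was excluded. The second gives
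\[ D=[-(j-1),j-1]\cup\{\pm(j+1)\}. \]
In that case two elements of $E$ differ by $j+1$, and so $|D+E|\ge|D+\{0,j+1\}|=3j+2$. This contradicts \eqref{Di}. \qed

\section{Proofs of Theorems \ref{clas} and \ref{large}}

\subsection{The listed sets are free}
Each listed set has $\mu n$ elements. For $I=[a,a+j-1]$, the set $kI-lI$ is the interval of size $m-s$ starting at $(k-l)a-l(j-1)$. So the condition in (i) says precisely that $I$ is free.

If $l=1$ and $ka\equiv a+j$, then the only solution in $[a,a+j]$ is $(a,\dots,a,a+j)$. So the sets (ii) are free.

Now let $(k,l)=(2,1)$ and $A\subset[j,2j+1]_\pi$. Put
\begin{align*}
B&=A\cap\pi^{-1}(j), & P&=\pi^{-1}(2j)\setminus A,\\
C&=A^{-1}\cap\pi^{-1}(j), & R&=\pi^{-1}(2j)\setminus A^{-1}.
\end{align*}
The solutions in $[j,2j+1]$ are $(j,j,2j)$, $(j,j+1,2j+1)$, $(j+1,j,2j+1)$ and their negatives. Hence $A$ is free if and only if
\begin{equation}\label{PR}
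B^2\cup BC\cup CB\subset P\quad\text{and}\quad C^2\cup BC\cup CB\subset R .
\end{equation}
So the sets (iii) are free.

It follows that Theorem \ref{large}, applied to a largest free set, implies Theorem \ref{clas}. Let $A$ be as in Theorem \ref{large}, and take $\pi$ from Proposition \ref{main}. The set $E$ is free by (F1). We compose $\pi$ with automorphisms of $\zm$ when convenient.

\subsection{The case $s\ge4$}
By (F1), $0\notin E+E+(k-2)Y-lY$. Lemma \ref{kneser}(b) gives
\[ 2(j-1)+(s-2)(|Y|-1)\le sj-1, \]
so $|Y|\le j+1$. If $Y=E$, then by Proposition \ref{cyclic} the set $A$ lies in a set of the form (i).

Suppose that $Y=E\cup\{y\}$ with $y\notin E$. By Lemma \ref{kneser}(a) there is a solution in $Y$. Every solution has at most one coordinate in $E$, so $y$ occupies a positive place. It cannot also occupy a negative place, since we could then replace those two occurrences by a point of $E$. Hence $l=1$, and the only solution in $Y$ is $(y,\dots,y,ky)$. This proves part (a).

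In particular $0\notin E+(k-1)Y-Y$. By Lemma \ref{kneser}(b) this sum is aperiodic, and hence so is $Y-Y$. Kneser's theorem gives
\[ |Y-Y|+(j-1)+(s-3)j\le m-1, \]
that is, $|Y-Y|\le2|Y|-1$. Since $|Y|>m/s$, the set $Y$ lies in no coset of a proper subgroup. By Lemma \ref{vosper} it is an arithmetic progression, and we may assume that $Y=[a,a+j]$.

The point $y$ is an end of $Y$. Otherwise we could alter two positive coordinates by $1$ and $-1$ and obtain a second solution. Replacing $\pi$ by $-\pi$ if necessary, we may assume $y=a$. Then $ka=a+j$, since otherwise we could increase the first and last coordinates by $1$.

Put $B=A\cap\pi^{-1}(a)$. As $A$ misses $B^k$, we have
\begin{equation}\label{def}
|B^k|\le|B|+\epsilon n .
\end{equation}
If $|B|\le2\epsilon n$, then (b) holds with $L=\pi^{-1}(E)$, which is of the form (i). Otherwise Lemma \ref{powers}(a) places $A$ inside a set of the form (ii). Part (c) follows from Lemma \ref{powers}(b), with $L$ of the form (ii).

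\subsection{The case $s=3$}
By the cyclic case of the classification in \cite[Section 4.2]{BPR}, a dilate of $E$ by a unit is one of
\[ [j+1,2j],\qquad[j,2j-1],\qquad\{j,2j+1\}\cup[j+2,2j-1]. \]
For $m=7$ the third set is a dilate of the first and may be omitted. So we may assume that $E-E\supset[-(j-1),j-1]$. By (F1), $Y$ misses $E-E$. Thus $A\subset[j,2j+1]_\pi$, and \eqref{PR} holds. The numbers $\delta_B=|P|-|B|$ and $\delta_C=|R|-|C|$ are non-negative, and
\begin{equation}\label{def3}
\delta_B+\delta_C\le\epsilon n .
\end{equation}
Replacing $\pi$ by $-\pi$ interchanges the roles of $B$ and $C$.

To prove (b), call $B$ \emph{large} if $|B|>2\delta_B$, and likewise for $C$. If neither is large, take $L=[j+1,2j]_\pi$. If only $B$ is large, take $L$ of the form (ii), with $W$ given by Lemma \ref{powers}(a). Then $|A\setminus L|=|C|\le2\delta_C$.

If both are large, that lemma gives two-sided cosets $W=Kb\supset B$ and $W'\supset C$, with $W^2=B^2$ and $W'^2=C^2$. If some $c\in C$ were outside $W$, then $Bc$ and $B^2$ would lie in different right cosets of $K$. This would give $|P|\ge2|B|$, which is false. So $C\subset W$, and by symmetry $B\subset W'$. Hence $W^2\subset P\cap R$, and $A$ lies in the set (iii) defined by $W$.

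To prove (c), we may assume $|B|\ge|C|$. If $B$ is empty, then $A\subset[j+1,2j]_\pi$. If $B$ is non-empty and $|C|\le\delta_C$, then Lemma \ref{powers}(b) gives a set $L$ of the form (ii) with $|A\setminus L|\le\delta_B+\delta_C$.

In the remaining case put $U=B\cup C$, and let $K$ be the stabiliser of $CU$. Kneser's theorem gives
\[ |CK|+|UK|-|K|\le|CU|\le|R|<2|C| . \]
Hence $UK=CK$ and $|UK|-|C|<|K|/2$. So both $B$ and $C$ fill more than half of each $K$-coset in $UK$. It follows that $B^2=C^2=U^2K$, a set of size at least $2|UK|-|K|$. Let $W$ be any $K$-coset in $UK$. Then $W^2\subset P\cap R$ and
\[ |B\setminus W|\le|UK|-|K|\le\delta_B,\qquad |C\setminus W|\le|UK|-|K|\le\delta_C . \]
So the set (iii) defined by $W$ satisfies (c).

\subsection{Sharpness}
Let $l=1$, and let $G$ be abelian of exponent $m$ and of large order. Choose $\pi$ and $a$ as in (ii), and let $B$ consist of two points of $\pi^{-1}(a)$. Then $|B^k|=k+1$, and
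\[ A=B\cup\big([a+1,a+j]_\pi\setminus B^k\big) \]
is free with $\epsilon n=k-1$.

Suppose that $A$ lies in a free set $L$ of size $\mu n$. The preceding arguments apply to $L$ with this $\pi$. By \eqref{def} or \eqref{def3}, with $\epsilon=0$, and by Lemma \ref{powers}(a), the set $W=L\cap\pi^{-1}(a)$ is a coset. It contains $B$, so $|W|\ge s+1=k+2$. But $L$ misses $W^k$, while $A$ misses only $k+1$ points of that fibre. Hence $|A\setminus L|\ge1=\epsilon n/(k-1)$ for every listed set $L$. \qed

\subsection{Proof of Corollary \ref{all}}
By Theorem \ref{clas} we may assume that $n$ has a prime factor $p\not\equiv1\pmod s$. An interval $I\subset\Z/p\Z$ of size $\lfloor(p-2)/s\rfloor+1\ge p/s$ has $kI-lI\ne\Z/p\Z$. As $k-l$ is invertible modulo $p$, some translate of $I$ is free. So $c(G)\ge n/s$, and the inequality is strict if $n$ is even.

Write $G$ additively and let $A$ be a largest free set. If $A$ lies in a coset of a subgroup of prime index, then it equals that coset, because the non-trivial cosets are free. Otherwise note that, by maximality, $A$ is invariant under the stabiliser of $kA-lA$. Pass to the quotient $Q$ by this stabiliser.

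If the image $\bar A$ is not an arithmetic progression, then repeated use of Lemma \ref{vosper}, as at the start of Section 5, gives $|\bar A-\bar A|\ge2|\bar A|$ and
\[ |\bar A-\bar A|+(s-2)|\bar A|\le|Q| . \]
So $s|\bar A|\le|Q|$. This inequality is strict if $n$ is odd, because $|\bar A-\bar A|$ is then odd. In both cases we contradict the lower bound for $c(G)$. Thus $\bar A$ is an arithmetic progression, and its difference generates $Q$. \qed

\section{Concluding remarks}

The coprimality hypothesis in Corollary \ref{all} cannot be dropped. Take $(k,l)=(3,1)$, $G=(\Z/2\Z)^2\times\Z/5\Z$ and
\[ A=\{(0,0,1),\ (1,0,2),\ (0,1,3),\ (1,1,4)\}. \]
Suppose that $x+y+z=w$ in $A$. The first two coordinates show that the four elements either are all distinct or form two equal pairs. In both cases the last coordinate gives $2u=0$ for some $u\ne0$ in $\Z/5\Z$. So $A$ is free.

Any five elements of $G$ include two, say $x$ and $y$, with the same first two coordinates, and then $0\in3\{x,y\}-\{x,y\}$. So $c(G)=4$. Yet $A$ is aperiodic and $G$ is not cyclic, so $A$ is not an inverse image from a cyclic quotient.

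Three questions are left open here. We do not know whether part (c) of Theorem \ref{large} holds for non-abelian groups, nor the best range for $\epsilon$. We also do not know whether Theorem \ref{clas} remains true for a solvable group $G$ if only $G/[G,G]$ is assumed to be of type $(s,1)$. Our proof uses the congruence for all divisors of $n$, notably in (F2).

\end{document}
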